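\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}[1]{\mathcal{A}_{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bdy}{\mathsf{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\wrd}[1]{\langle #1\rangle}
\newcommand{\dt}[1]{\textsf{#1}}
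\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}
\title[Vanishing cohomology of commutative semigroup algebras]{An embedding theorem for the Hochschild cohomology of commutative Banach semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M20, 43A20; Secondary 16E40, 20M14}

\begin{abstract}
Semilattices, and more generally commutative Clifford semigroups, have $\ell^1$-algebras whose Hochschild cohomology with symmetric coefficients vanishes in every positive degree. We determine which semigroups occur inside a commutative semigroup with this vanishing property: they are exactly the subsemigroups of group-bound commutative semigroups. Thus every finitely generated or periodic commutative semigroup occurs, and there are non-trivial nil semigroups with the property. The proof reduces all degrees to one norm estimate in degree one, and then realises that estimate using graphs of large girth.
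\end{abstract}
\maketitle

\section{Introduction}
The convolution algebra $\A{S}=\ell^1(S)$ of a commutative semigroup $S$ is seldom amenable: this happens only when $S$ is a union of finitely many groups \cite{Gr90}. Much less is understood once attention is restricted to symmetric bimodules. Let us call $S$ \dt{acyclic} if
\[ \HH^n(\A{S},M)=0 \quad\text{for all $n\geq 1$ and all symmetric Banach $\A{S}$-bimodules $M$.} \]
In that case $\A{S}$ is simplicially trivial, and in particular weakly amenable.

For semilattices this vanishing was obtained in degrees 1 and 2 by Dales and Duncan \cite{DD}, in degree 3 by Gourdeau, Pourabbas and White \cite{GPW}, and in all degrees by Choi \cite{Ch06}, who asked whether his method could reach other commutative semigroups. He later treated commutative Clifford semigroups, that is, unions of groups \cite[Theorem 7.2]{Ch10}. To our knowledge these have remained the only known acyclic commutative semigroups. In degree one there are further examples: Ghlaio and Read \cite{GR}, answering a question of Blackmore \cite{Bl}, found nil semigroups whose algebras are weakly amenable.

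In this paper we find out exactly what an acyclic semigroup can contain. A semigroup is \dt{group-bound} if each element has a power lying in a subgroup. An acyclic semigroup must be group-bound, for a reason already visible in degree one. Our main result (Theorem \ref{t:main}) says that the higher degrees impose no further restriction: \emph{every group-bound commutative semigroup embeds in an acyclic one with the same idempotents}. Hence every finite, periodic or finitely generated commutative semigroup lies in an acyclic one, and the passage from low degrees to all degrees, made for semilattices in \cite{Ch06}, can also be made for nil semigroups. On the way we prove a criterion for acyclicity which contains Choi's results on semilattices and commutative Clifford semigroups as its simplest case.

Several ideas are borrowed. The plan of building a bounded contracting homotopy recursively, from a formula that survives substitution, comes from \cite{Ch06}. Our inductive step is modelled on the proofs that mitotic and related groups are acyclic \cite{BDH} and boundedly acyclic \cite{MM,Loeh}. The double counting in Section \ref{s:model} descends from Greechie's lattices without states \cite{Gre}; for the link between states and cyclic cohomology see \cite{Rou}. Section \ref{s:tech} is in the spirit of the local consistency arguments of proof complexity \cite{AD}.

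There is also a recent algebraic relative of the nil case. Answering a question of Bhatt, and building on an example of Gabber in degree one, Mao and Mondal \cite{MaoM} construct a non-reduced algebra in characteristic zero with vanishing cotangent complex, as a direct limit of specially chosen complete intersections. Our construction is different. It has to accommodate a prescribed semigroup, and, since we work with completions, it has to supply norm bounds that do not deteriorate as the orders of nilpotent elements grow.

The paper is arranged as follows. Section \ref{s:back} collects definitions, and Section \ref{s:reduce} proves the criterion. The main theorem and its consequences are stated in Section \ref{s:state}. Section \ref{s:model} gives a finite system of equations that implies the hypothesis of the criterion, Section \ref{s:adjoin} adjoins a formal solution of these equations to a given monoid, and Section \ref{s:tech} proves that the monoid survives this operation.

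\section{Background and definitions}\label{s:back}
\subsection{Commutative semigroups}
\emph{All semigroups from now on are commutative}, and homomorphisms between monoids preserve the identity. We write $S^\#$ for $S$ with a new identity adjoined. If $I$ is an ideal of $S$, the Rees quotient $S/I$ is obtained by collapsing $I$ to a point. A zero element is always denoted by $\theta$. A semigroup is \dt{nil} if it has a zero and each element has a power equal to $\theta$, and \dt{periodic} if each element has an idempotent power.

An element $x$ lies in a subgroup if and only if $x\in x^2S^\#$. If some power of $x$ lies in a subgroup, we write $\eps(x)$ for the identity of that subgroup; it depends only on $x$. Since a product of subgroups is a subgroup, the elements for which $\eps$ is defined form a subsemigroup, on which $\eps(xy)=\eps(x)\eps(y)$. Moreover $\eps$ commutes with homomorphisms.

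\begin{eg}\label{eg:fg}
Periodic semigroups are group-bound, and cancellative semigroups embed in groups. Every finitely generated monoid $S$ also embeds in a group-bound one. Indeed, congruences on $S$ satisfy the ascending chain condition, by R\'edei's theorem (see \cite{Gri}). So for $a\in S$ there is $n\geq1$ such that $a^{n+k}x=a^{n+k}y$ implies $a^nx=a^ny$, for all $k\geq 0$. Then $S$ embeds in $S[a^{-1}]\times S/a^nS$, and $a$ is invertible in the first factor and nilpotent in the second. Treating the generators in turn, we embed $S$ in a finite product of monoids generated by units and nilpotent elements.
\end{eg}

\begin{eg}
The monoid with generators $a,x_n,y_n$ and relations $a^{n+1}x_n=a^{n+1}y_n$ ($n\geq1$) embeds in no group-bound semigroup. For if $a^n=a^{n+1}b$ in a larger semigroup then $a^nx_n=a^ny_n$, although no defining relation applies to the word $a^nx_n$.
\end{eg}

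A monoid is \dt{local} if it has a zero $\theta\neq1$ and each element is either a unit or nilpotent. An element $t\neq\theta$ of a local monoid is \dt{free} if $1$ is the only unit $g$ with $gt=t$. The next lemma is a form of the standard subdirect decomposition of commutative semigroups \cite{Gri}.

\begin{lemma}\label{l:separate}
Let $t\neq t'$ be elements of a group-bound monoid $S$. There is a homomorphism $\pi$ from $S$ to a local monoid such that $\pi(t)\neq\pi(t')$ and at least one of $\pi(t),\pi(t')$ is free.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a quotient $\pi:S\to Q$ such that $\pi(t)\neq\pi(t')$, while every non-trivial congruence on $Q$ identifies these two elements. In particular, two non-trivial congruences on $Q$ have non-trivial intersection.

Let $f\in Q$ be idempotent. The congruence given by $fx=fy$ meets the Rees congruence of $fQ$ trivially. So one of them is trivial, which means that $f=1$ or $f$ is a zero. Since $Q$ is group-bound, each of its elements is therefore a unit or nilpotent.

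We may suppose that $\pi(t)$ is not a zero. Let $G$ be the group of units that fix $\pi(t)$. The $G$-orbits are the classes of a congruence, and $\{\pi(t)\}$ is one of them. So this congruence is trivial and $G=\{1\}$. Finally, adjoin a zero to $Q$ if it has none.
\end{proof}

\subsection{Hochschild homology and cohomology}
We use the continuous Hochschild groups $\HH^n(A,M)$ of \cite{Hel,Joh}. A Banach algebra $A$ is \dt{simplicially trivial} if $\HH^n(A,A')=0$ for all $n\geq1$, and \dt{weakly amenable} if $\HH^1(A,A')=0$. For commutative $A$, weak amenability means that every bounded derivation into a symmetric bimodule is zero \cite{BCD}; so it passes to quotients.

Let $T$ be a monoid. The Hochschild chain complex of $\A{T}$ with coefficients in itself is $\C_n(T)=\ell^1(T^{n+1})$, and we identify a tuple $\bx=(x_0,\ldots,x_n)$ with the corresponding basis vector. The boundary is
\[ \bdy\bx=\sum_{i=0}^{n-1}(-1)^i(x_0,\ldots,x_ix_{i+1},\ldots,x_n)+(-1)^n(x_nx_0,x_1,\ldots,x_{n-1}). \]
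Together with the degeneracies that insert a $1$, the faces in this formula make $(T^{n+1})_{n\geq0}$ a simplicial set. Faces preserve the total product $\abs{\bx}=x_0\cdots x_n$. By commutativity $\bdy$ vanishes on $\C_1(T)$, and
\begin{equation}\label{eq:d2}
\bdy(x,y,z)=(xy,z)-(x,yz)+(xz,y).
\end{equation}
We quote the following from \cite[Proposition 3.2 and the proof of Corollary 4.3]{Ch06}.

\begin{propn}[Choi]\label{p:choi}
For a monoid $T$ the following are equivalent: $\A{T}$ is simplicially trivial; $\C_*(T)$ is exact in all positive degrees; $\HH^n(\A{T},M)=0$ for all $n\geq1$ and all symmetric bimodules $M$ on which $1$ acts as the identity. If $S$ is a semigroup and $S^\#$ satisfies these conditions, then $S$ is acyclic.
\end{propn}

\section{Reduction to degree one}\label{s:reduce}
If $S$ and $T$ are monoids then $\Hom(S,T)$ is a monoid under \emph{pointwise multiplication}. We shall see that a single $1$-chain over this monoid controls the homology of $T$ in every degree.

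\begin{defn}
Let $K>0$. An element $a$ of a monoid $H$ is \dt{$K$-negligible} if there are $c\in\C_2(H)$ and $r\in\C_1(H)$ with
\[ (1,a)=\bdy c+r,\qquad \norm{c}\leq K,\qquad \norm{r}\leq\tfrac12 . \]
A monoid $T$ is \dt{$K$-saturated} if each finite subset of $T$ lies in a submonoid $S$ whose inclusion map is $K$-negligible in $\Hom(S,T)$.
\end{defn}

\begin{thm}\label{t:criterion}
Let $T$ be a $K$-saturated monoid. There are bounded linear maps $\sigma_n:\C_n(T)\to\C_{n+1}(T)$, with $\sigma_0=0$, such that
\begin{equation}\label{eq:split}
\bdy\sigma_n+\sigma_{n-1}\bdy=\id\qquad\text{on $\C_n(T)$}
\end{equation}
for all $n\geq1$. The norm of $\sigma_n$ is bounded in terms of $n$ and $K$ alone.
\end{thm}

For $\alpha,\beta\in H=\Hom(S,T)$ define $D(\alpha,\beta):\C_*(S)\to\C_*(T)$ by
\[ D(\alpha,\beta)\bx=\bigl(\alpha(\abs{\bx})\beta(x_0),\beta(x_1),\ldots,\beta(x_n)\bigr). \]
This is a contractive chain map, and $D(1,\beta)$ is the map induced by $\beta$. Extending linearly, we obtain for each $r\in\C_1(H)$ a chain map $D(r)$ of norm at most $\norm{r}$.

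\begin{lemma}\label{l:leibniz}
Let $n\geq1$. Suppose that $\sigma_0=0,\sigma_1,\ldots,\sigma_{n-1}$ are bounded maps satisfying \eqref{eq:split} in degrees $1,\ldots,n-1$. There is a constant $\Lambda$, depending only on $n$ and the norms of these maps, with the following property. For every monoid $S$ and every $c\in\C_2(\Hom(S,T))$ there are linear maps $h:\C_n(S)\to\C_{n+1}(T)$ and $k:\C_{n-1}(S)\to\C_n(T)$, of norm at most $\Lambda\norm{c}$, such that
\[ D(\bdy c)=\bdy h+k\bdy\qquad\text{on $\C_n(S)$.} \]
\end{lemma}
\begin{proof}
It suffices to treat a basis vector $c=(\alpha,\beta,\gamma)$. We regard basis vectors of $\C_*(T\times T)$ as pairs $(\bx,\by)$ of tuples of equal length. The Eilenberg--Zilber theorem \cite[\S VIII.8]{Mac} provides the Alexander--Whitney and shuffle chain maps
\[ \AW:\C_*(T\times T)\to\C_*(T)\ptp\C_*(T),\qquad \Sh:\C_*(T)\ptp\C_*(T)\to\C_*(T\times T), \]
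and a homotopy $\Phi$ with $\id-\Sh\AW=\bdy\Phi+\Phi\bdy$. In each degree these maps are universal finite sums of products of faces and degeneracies. Hence they are indeed defined on the $\ell^1$-completions, with norms bounded in terms of the degree.

Let $\mu:\C_*(T\times T)\to\C_*(T)$ be induced by multiplication, and put
\[ \Delta\bx=\bigl(D(\alpha,\beta)\bx,\;D(1,\gamma)\bx\bigr). \]
Both $\mu$ and $\Delta$ are contractive chain maps, and $\mu\Delta=D(\alpha,\beta\gamma)$. Thus
\begin{equation}\label{eq:ez}
D(\alpha,\beta\gamma)=\mu\Sh\AW\Delta+\bdy(\mu\Phi\Delta)+(\mu\Phi\Delta)\bdy .
\end{equation}
In degree $n$, the components of $\AW(\bx,\by)$ in bidegrees $(n,0)$ and $(0,n)$ are $\bx\otimes\abs{\by}$ and $\abs{\bx}\otimes\by$. For $u\in T$, the map $\mu\Sh$ sends both $\bx\otimes u$ and $u\otimes\bx$ to $(ux_0,x_1,\ldots,x_n)$. So these two components contribute $D(\alpha\gamma,\beta)$ and $D(\alpha\beta,\gamma)$ to the right-hand side of \eqref{eq:ez}.

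The remaining components lie in $\C_+\ptp\C_+$, where $\C_+$ is the part of $\C_*(T)$ in positive degrees. As $\bdy$ vanishes on $\C_1(T)$, the projection $\Pi$ onto $\C_+\ptp\C_+$ is a chain map. In total degree at most $n$, this complex involves only the spaces $\C_p(T)\ptp\C_q(T)$ with $1\leq p\leq n-1$, and on these we set $\Sigma=\sigma_p\otimes\id$. By \eqref{eq:split}, $\bdy\Sigma+\Sigma\bdy=\id$ on $\C_+\ptp\C_+$ in total degree $n$. Therefore, with
\[ \Psi=\mu\Phi\Delta+\mu\Sh\Sigma\Pi\AW\Delta, \]
we have
\[ D(\alpha,\beta\gamma)-D(\alpha\gamma,\beta)-D(\alpha\beta,\gamma)=\bdy\Psi+\Psi\bdy\qquad\text{on $\C_n(S)$.} \]
By \eqref{eq:d2} the left-hand side is $-D(\bdy c)$. Take $h$ and $k$ to be $-\Psi$ in degrees $n$ and $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Suppose that $\sigma_0,\ldots,\sigma_{n-1}$ have been constructed, and let $\Lambda$ be as in the lemma. Define $\eta>0$ by $\eta(1+(n+1)K\Lambda)=1/4$.

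Let $z\in\C_n(T)$ be a cycle. Truncate it to a finitely supported chain $y$ with $\norm{y}\leq\norm{z}$ and $\norm{z-y}\leq\eta\norm{z}$. Choose a submonoid $S$ with $y\in\C_n(S)$ whose inclusion $\iota$ is $K$-negligible, say $(1,\iota)=\bdy c+r$. By the lemma,
\[ y=D(1,\iota)y=D(r)y+\bdy hy+k\bdy y,\qquad\text{where }\norm{h},\norm{k}\leq K\Lambda . \]
Since $\norm{\bdy y}=\norm{\bdy(y-z)}\leq(n+1)\eta\norm{z}$, we obtain
\[ \norm{z-\bdy hy}\leq\norm{z-y}+\norm{D(r)y}+\norm{k\bdy y}\leq\tfrac34\norm{z},
\qquad \norm{hy}\leq K\Lambda\norm{z}. \]
Now $z-\bdy hy$ is again a cycle, so the argument can be repeated. Summing a geometric series, we find $b\in\C_{n+1}(T)$ with $\bdy b=z$ and $\norm{b}\leq4K\Lambda\norm{z}$.

For each basis vector $\bx\in\C_n(T)$, the chain $z=\bx-\sigma_{n-1}\bdy\bx$ is a cycle, by the inductive hypothesis. Let $\sigma_n\bx$ be the corresponding $b$. Then \eqref{eq:split} holds, and $\norm{\sigma_n}\leq4K\Lambda(1+(n+1)\norm{\sigma_{n-1}})$.
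\end{proof}

\begin{eg}\label{eg:clifford}
Let $T$ be a Clifford monoid. Besides the identity map $\iota$, the monoid $\Hom(T,T)$ contains $\eps$ and the map $\iota^{-1}$ that inverts each element in its subgroup. By \eqref{eq:d2},
\[ (1,\iota)=\bdy\bigl[\tfrac12(\iota^{-1},\iota,\iota)+(\iota,\eps,\eps)-(1,\eps,\iota)\bigr]+\tfrac12(\iota^{-1},\iota^2). \]
So $T$ is $\frac52$-saturated. With Proposition \ref{p:choi}, this recovers the acyclicity of semilattices \cite{Ch06} and of Clifford semigroups \cite{Ch10}.
\end{eg}

\section{Statement of main theorem and initial reductions}\label{s:state}

\begin{thm}\label{t:main}
Every group-bound commutative semigroup $S$ is a subsemigroup of an acyclic commutative semigroup $T$. One can arrange that:
\begin{itemize}
\item[(i)] $T$ has the same idempotents as $S$, and $\abs{T}\leq\max(\abs{S},\aleph_0)$;
\item[(ii)] $T$ is periodic if $S$ is periodic, and nil if $S$ is nil;
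\item[(iii)] $\C_*(T^\#)$ has a contracting homotopy in positive degrees whose norm in each degree is bounded independently of $S$.
\end{itemize}
\end{thm}

\begin{coroll}\label{c:char}
For a commutative semigroup $S$ the following are equivalent:
\begin{itemize}
\item[(a)] $S$ embeds in an acyclic commutative semigroup;
\item[(b)] $S$ embeds in a commutative semigroup $T$ with $\A{T}$ simplicially trivial;
\item[(c)] $S$ embeds in a commutative semigroup $T$ with $\A{T}$ weakly amenable;
\item[(d)] $S$ embeds in a group-bound commutative semigroup.
\end{itemize}
They hold whenever $S$ is periodic or finitely generated.
\end{coroll}
\begin{proof}
Clearly (a)$\implies$(b)$\implies$(c). Theorem \ref{t:main} gives (d)$\implies$(a), and Example \ref{eg:fg} gives the last sentence.

For (c)$\implies$(d) we show that $T$ itself is group-bound. The argument uses the link between derivations and additive functions, which goes back to Gr{\o}nb{\ae}k \cite{Gr89}. Suppose that no power of $t\in T$ lies in a subgroup. Then $t^n\notin t^{n+1}T^\#$ for every $n$. By Tarski's theorem \cite[Theorem 9.1]{Wag}, this is equivalent to the existence of a homomorphism $\nu:T^\#\to([0,\infty],+)$ with $\nu(t)=1$. Put $\chi(s)=e^{-\nu(s)}$ and $\delta(s)=\nu(s)e^{-\nu(s)}$, both being $0$ when $\nu(s)=\infty$. Then $\chi$ defines a character of $\A{T}$, and $\delta$ defines a non-zero bounded point derivation at $\chi$. So $\A{T}$ is not weakly amenable.
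\end{proof}

Although conditions (b) and (c) agree, the two properties of $T$ that they involve are different. Both are also different from being Clifford.

\begin{coroll}\label{c:strict}
There is a countable monoid $T$, not Clifford, with $\A{T}$ simplicially trivial. Every such $T$ has a Rees quotient whose algebra is weakly amenable but not simplicially trivial.
\end{coroll}
\begin{proof}
For the first assertion, apply Theorem \ref{t:main} to $\{x,\theta\}$ with $x^2=\theta$, and adjoin an identity.

For the second, choose $t\notin t^2T$, and put $I=tT$ and $J=t^2T$. The quotient map $q:\A{T/J}\to\A{T/I}$ has a bounded linear right inverse. Its kernel $M$ is the closed span of $\{x-\theta:x\in I\setminus J\}$, so $M\neq0$ and $M^2=0$. If $\HH^2(\A{T/I},M)$ were zero, $q$ would have a right inverse $\rho$ that is a continuous homomorphism. Then $\id-\rho q$ would be a non-zero derivation from $\A{T/J}$ into the symmetric bimodule $M$. This is impossible, since the quotients $\A{T/J}$ and $\A{T/I}$ of $\A{T}$ are weakly amenable. By Proposition \ref{p:choi}, $\A{T/I}$ is not simplicially trivial.
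\end{proof}

By Theorem \ref{t:criterion}, we can prove Theorem \ref{t:main} by embedding $S^\#$ in a suitable $K$-saturated monoid, where $K$ is an absolute constant. We shall do this with $K=130$.

\section{A finite model in degree one}\label{s:model}
Let $\Gamma$ be a finite, non-empty, $8$-regular bipartite graph. Its vertex set is $V=V_0\sqcup V_1$, and necessarily $\abs{V_0}=\abs{V_1}$. There are such graphs of arbitrarily large girth: take bipartite double covers of the regular graphs of large girth constructed in \cite{ES}.

Write $E(v)$ for the set of edges at $v$. The \dt{rare value} at $v$ is $1$ if $v\in V_0$, and $0$ if $v\in V_1$. A \dt{state} at $v$ is a function $\om:E(v)\to\{0,1\}$ that takes the rare value at most twice. The set $\Om_v$ of states at $v$ has $1+8+28=37$ elements. For $e\in E(v)$ and $i\in\{0,1\}$ put
\[ \Om_v^{e,i}=\{\om\in\Om_v:\om(e)=i\}. \]
We shall often use the following evident fact.
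\begin{equation}\label{eq:two}
\text{Any choice of values on at most two edges at $v$ extends to a state.}
\end{equation}
On the other hand, one cannot choose states at all vertices that agree along all edges: at most a quarter of the edges would carry the value $1$, and also at least three quarters. The next lemma is a linear version of this contradiction.

\begin{lemma}\label{l:model}
Let $H$ be a monoid, and let $a$ and $a_{v,\om}$ $(v\in V,\ \om\in\Om_v)$ be elements of $H$. For $X\subseteq\Om_v$ write $a_v(X)=\prod_{\om\in X}a_{v,\om}$. Suppose that
\begin{equation}\label{eq:system}
a_v(\Om_v)=a,\qquad a_v(\Om_v^{e,i})=a_{v'}(\Om_{v'}^{e,i})
\end{equation}
for every vertex $v$, every edge $e=vv'$ and $i=0,1$. Then $a$ is $130$-negligible.
\end{lemma}
\begin{proof}
For $X\subseteq\Om_v$ define $[X]_v=(a_v(\Om_v\setminus X),\,a_v(X))\in\C_1(H)$. By \eqref{eq:system}, we have $[\Om_v]_v=(1,a)$, and for an edge $e=vv'$ the chains $[\Om_v^{e,1}]_v$ and $[\Om_{v'}^{e,1}]_{v'}$ are equal. Denote their common value by $[e]$.

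If $\Om_v=Z\sqcup X\sqcup Y$, then \eqref{eq:d2} gives
\[ \bdy\bigl(a_v(Z),a_v(X),a_v(Y)\bigr)=[X]_v+[Y]_v-[X\cup Y]_v . \]
Hence for non-empty $X$ the chain $[X]_v-\sum_{\om\in X}[\{\om\}]_v$ is the boundary of a chain of norm at most $37$.

Let $X_v^j$ be the set of states at $v$ that take the rare value at least $j$ times, and put $r_v=[X_v^1]_v+[X_v^2]_v$. We claim that
\begin{align*}
\sum_{e\in E(v)}[e]-r_v&=\bdy c_v, & \norm{c_v}&\leq10\cdot37 && (v\in V_0),\\
\sum_{e\in E(v)}[e]+r_v-8\,(1,a)&=\bdy c_v, & \norm{c_v}&\leq18\cdot37 && (v\in V_1),
\end{align*}
for suitable $c_v\in\C_2(H)$. Indeed, the left-hand sides are signed sums of $10$ and $18$ chains of the form $[X]_v$, and they become zero when each $[X]_v$ is replaced by $\sum_{\om\in X}[\{\om\}]_v$.

Sum the first identity over $V_0$ and subtract the sum of the second over $V_1$. The terms $[e]$ cancel, leaving
\[ 8\abs{V_0}\,(1,a)=\bdy\Bigl(\sum_{v\in V_0}c_v-\sum_{v\in V_1}c_v\Bigr)+\sum_{v\in V}r_v . \]
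The last sum has norm at most $4\abs{V_0}$. Divide by $8\abs{V_0}$ and note that $28\cdot37/8<130$.
\end{proof}

The constant does not depend on $\Gamma$. This leaves us free to take the girth as large as we please.

\section{Adjoining a formal solution}\label{s:adjoin}
Let $S$ be a monoid and $S_0$ a submonoid. A \dt{word} $w$ consists of an element $w_*\in S$ and a function $w_v:\Om_v\to S_0$ for each $v\in V$. Words form a monoid under pointwise multiplication. It is generated by the words of the following two kinds.
\begin{itemize}
\item For $s\in S$, the word $\wrd{s}$ has $w_*=s$, and all its other entries are $1$.
\item For $s\in S_0$ and $X\subseteq\Om_v$, the word $\wrd{s;v,X}$ has $w_v(\om)=s$ for $\om\in X$, and all its other entries are $1$.
\end{itemize}
Let $S[S_0,\Gamma]$ be the quotient of the monoid of words by the congruence generated by
\begin{align}
\wrd{s;v,\Om_v}&\sim\wrd{s} && (s\in S_0,\ v\in V),\tag{R1}\\
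\wrd{s;v,\Om_v^{e,i}}&\sim\wrd{s;v',\Om_{v'}^{e,i}} && (s\in S_0,\ e=vv',\ i=0,1),\tag{R2}\\
\wrd{f;v,\{\om\}}&\sim\wrd{f} && (f=f^2\in S_0,\ v\in V,\ \om\in\Om_v).\tag{R3}
\end{align}
Let $j(s)$ be the class of $\wrd{s}$, and let $a_{v,\om}(s)$ be the class of $\wrd{s;v,\{\om\}}$. Then $j$ and the $a_{v,\om}$ are homomorphisms, and their images generate $S[S_0,\Gamma]$.

\begin{lemma}\label{l:props}
Suppose that $S$ and $S_0$ are group-bound, and put $T=S[S_0,\Gamma]$.
\begin{itemize}
\item[(i)] The restriction of $j$ to $S_0$ is $130$-negligible in $\Hom(S_0,T)$.
\item[(ii)] $T$ is group-bound, its idempotents lie in $j(S)$, and $\abs{T}\leq\max(\abs{S},\aleph_0)$. If $S$ is periodic, so is $T$.
\item[(iii)] Suppose that $j$ is injective and $1$ is the only unit of $S$. Then $1$ is the only unit of $T$. If in addition $S\setminus\{1\}$ is nil, so is $T\setminus\{1\}$.
\end{itemize}
\end{lemma}
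\begin{proof}
Relations (R1) and (R2) say that $j|_{S_0}$ and the $a_{v,\om}$ satisfy \eqref{eq:system} in $\Hom(S_0,T)$. This proves (i).

Let $y$ be one of the generators $j(s)$, $a_{v,\om}(s)$. Then $y$ has a power in a subgroup, and $\eps(y)=j(\eps(s))$ by (R3). If $s$ has an idempotent power, so does $y$. Since $\eps$ is multiplicative, (ii) follows.

In (iii), if $s\neq1$ then $\eps(s)\neq1$, so $\eps(y)\neq1$ and $y$ is not a unit. Hence no product involving such a generator is a unit. Suppose that $S\setminus\{1\}$ is nil and $s^n=\theta$. Then $y^n=j(\theta)$ and $j(\theta)y=j(\theta)$, using (R3) when $y=a_{v,\om}(s)$. So $j(\theta)$ is a zero of $T$, and every element other than $1$ is nilpotent.
\end{proof}

\section{The main technical theorem}\label{s:tech}
It remains to show that $j$ is injective. States that agree along every edge of $\Gamma$ would give a retraction onto $S$, by evaluation, but we have seen that there are none. Instead we evaluate on small parts of $\Gamma$, where the obstruction cannot be seen.

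\begin{thm}\label{t:tech}
Let $S$ be a group-bound monoid. Let $S_0$ be a submonoid generated by $k\geq1$ elements whose $m$th powers lie in subgroups of $S_0$. If the girth of $\Gamma$ exceeds $4\cdot37^2km+2$, then $j:S\to S[S_0,\Gamma]$ is injective.
\end{thm}

A homomorphism $\pi:S\to Q$ carries words for $(S,S_0)$ to words for $(Q,\pi(S_0))$, and it respects (R1)--(R3). So by Lemma \ref{l:separate} it suffices to prove the following.

\medskip\noindent\textbf{Claim.} \emph{Under the hypotheses of Theorem \ref{t:tech}, suppose that $S$ is local and $t\in S$ is free. If $t'\in S$ and $j(t')=j(t)$, then $t'=t$.}
\medskip

Fix such $S$ and $t$, and put $L=km$ and $R=4\cdot37^2L$. We need three facts.
\begin{itemize}
\item[(F1)] The units of $S$ that lie in $S_0$ form a group $G$. This is because $S_0$ is group-bound.
\item[(F2)] Any product of $L$ non-units from $S_0$ is $\theta$. Indeed, such a product contains some non-invertible generator at least $m$ times. The $m$th power of that generator is nilpotent and lies in a subgroup, so it is $\theta$.
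\item[(F3)] If $g,g'$ are units and $gy=t=g'y$ for some $y\in S$, then $g=g'$. This is because $t$ is free.
\end{itemize}

We identify a set $W\subseteq V$ with the subgraph that it induces. A \dt{solution on $W$} is a family $\bom=(\om_v)_{v\in W}$ of states such that $\om_v(e)=\om_{v'}(e)$ for each edge $e=vv'$ of $W$. If $\abs{W}\leq R+2$ then $W$ is a forest. In that case, any solution on a connected (or empty) subset of $W$ extends to $W$, since we can add vertices one at a time and use \eqref{eq:two}.

A word $w$ is \dt{supported on $W$} if $w_v\equiv1$ for all $v\notin W$. Its \dt{value} at a solution $\bom$ on $W$ is then
\[ w(\bom)=w_*\prod_{v\in W}w_v(\om_v)\in S . \]
We say that $(w,W)$ \dt{represents $t$} if $w$ is supported on $W$ and $w(\bom)=t$ for every solution $\bom$ on $W$.

Units can spread arbitrarily far through $\Gamma$, so they need separate treatment. Let $U$ be the group of all words $u$ of the form
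\begin{equation}\label{eq:U}
u_*=\prod_{v\in V}c_v^{-1},\qquad u_v(\om)=c_v\prod_{e\in E(v)}g_{v,e}(\om(e)),
\end{equation}
where $c_v\in G$, and the functions $g_{v,e}:\{0,1\}\to G$ satisfy $g_{v,e}\,g_{v',e}\equiv1$ for each edge $e=vv'$.

\begin{lemma}\label{l:units}
If $u\in U$ is supported on $W$, then $u(\bom)=1$ for each solution $\bom$ on $W$.
\end{lemma}
\begin{proof}
Let $v\notin W$ and $e\in E(v)$. Since $u_v\equiv1$, comparing two states that differ only at $e$ shows that $g_{v,e}$ is constant. Now choose arbitrary states $\om_v$ at the vertices outside $W$. By \eqref{eq:U},
\[ u(\bom)=u_*\prod_{v\in V}u_v(\om_v)=\prod_{e=vv'}g_{v,e}(\om_v(e))\,g_{v',e}(\om_{v'}(e)). \]
Each factor is $1$: either both ends of $e$ lie in $W$ and $\om_v(e)=\om_{v'}(e)$, or $g_{v,e}$ and $g_{v',e}$ are constant.
\end{proof}

The key step is that a support which has grown slightly too large can be shrunk again.

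\begin{lemma}\label{l:shrink}
Suppose that $(w,W)$ represents $t$ and $\abs{W}\leq R+2$. Then there are $u\in U$ and $W'\subseteq V$ such that $(uw,W')$ represents $t$ and $\abs{W'}\leq R$.
\end{lemma}
\begin{proof}
Among the pairs $(uw,W')$ that represent $t$, choose one with $\abs{W'}$ least, and rename it $(w,W)$. Then $W$ is a forest. All degrees below refer to this forest. Call $v\in W$ \dt{regular} if $w_v$ takes its values in $G$, and \dt{singular} otherwise. Let $s$ be the number of singular vertices.

\smallskip\noindent\emph{Step 1: $s\leq37^2L$.}
Root each component of $W$ and construct a random solution as follows. At a root, choose a state uniformly. At any other vertex, choose uniformly among the states that agree with the parent's state on the edge joining them.

Let $v$ be joined to its parent by $e$. By \eqref{eq:two}, whatever was chosen before the parent's state, that state gives $e$ either prescribed value with probability at least $1/37$. So each state at each vertex occurs with probability at least $37^{-2}$. The expected number of non-units among the factors $w_v(\om_v)$ is therefore at least $37^{-2}s$. By (F2) this number is always less than $L$, because $w(\bom)=t\neq\theta$.

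\smallskip
For the next two steps, note that the following moves multiply $w$ by an element of $U$. They preserve the support condition, the values at solutions on $W$, and the set of regular vertices.
\begin{itemize}
\item For $v\in W$ and $c\in G$, divide $w_v$ by $c$ and multiply $w_*$ by $c$.
\item For an edge $e=vv'$ of $W$ and $g:\{0,1\}\to G$, divide each $w_v(\om)$ by $g(\om(e))$ and multiply each $w_{v'}(\om')$ by $g(\om'(e))$.
\end{itemize}
These moves cannot make $w_v\equiv1$ at a vertex $v\in W$ of degree at most $2$. For by \eqref{eq:two} every solution on $W\setminus\{v\}$ extends to $W$, so the new word together with $W\setminus\{v\}$ would represent $t$, contrary to minimality.

\smallskip\noindent\emph{Step 2: every vertex of degree at most $1$ is singular.}
Suppose that $v$ is regular and has degree at most $1$. Let $\om,\tilde\om\in\Om_v$ agree on the edge of $W$ at $v$, if there is one. Extend $\om$ to a solution on $W$. Replacing $\om$ by $\tilde\om$ gives another solution, and both have value $t$. By (F3), $w_v(\om)=w_v(\tilde\om)$. So $w_v$ is constant, or depends only on the value at one edge of $W$. One move then makes $w_v\equiv1$, a contradiction.

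\smallskip\noindent\emph{Step 3: no two regular vertices of degree $2$ are adjacent.}
Suppose that $v,v'$ are such vertices, joined by $e$. Let $e_1$ and $e_2$ be the other edges of $W$ at $v$ and $v'$ respectively. For $i=0,1$ use \eqref{eq:two} to choose $\tau_i\in\Om_{v'}$ with $\tau_i(e)=i$ and $\tau_i(e_2)=0$. After a move along $e$ we may assume that $w_{v'}(\tau_0)=w_{v'}(\tau_1)=1$.

Let $\om,\tilde\om\in\Om_v$ agree on $e_1$. Extend the solution $(\om,\tau_{\om(e)})$ on $\{v,v'\}$ to $W$. Replacing this pair by $(\tilde\om,\tau_{\tilde\om(e)})$ gives another solution, since the values on $e_1$ and $e_2$ are unchanged. By (F3), $w_v(\om)=w_v(\tilde\om)$. So $w_v$ depends only on the value at $e_1$, and a move along $e_1$ makes $w_v\equiv1$. This is again a contradiction.

\smallskip\noindent\emph{Step 4: counting.}
Let $B$ be the set of vertices of $W$ that are singular or have degree at least $3$. A forest has at least as many leaves as vertices of degree at least $3$, so $\abs{B}\leq2s$ by Step 2. By Steps 2 and 3, the vertices of $W\setminus B$ have degree $2$ and are pairwise non-adjacent. Hence $W$ has at least $2(\abs{W}-\abs{B})$ edges. Being a forest, it has at most $\abs{W}$ edges. Therefore $\abs{W}\leq2\abs{B}\leq4s\leq R$.
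\end{proof}

\begin{proof}[Proof of the Claim, and of Theorem \ref{t:tech}]
Call a word $w$ \dt{good} if $(uw,W)$ represents $t$ for some $u\in U$ and some $W$ with $\abs{W}\leq R$. The word $\wrd{t}$ is good, with $u=1$ and $W=\emptyset$. We show that every word congruent to a good word is good. It suffices to pass from $py$ to $p'y$, where $y$ is a word and $p,p'$ are the two sides of a defining relation, in either order.

Suppose that $(upy,W)$ represents $t$, with $\abs{W}\leq R$. Form $W'$ by adding to $W$ the one or two vertices that occur in the relation. Then $p$, $p'$ and $uy$ are all supported on $W'$. Since solutions on $W'$ restrict to solutions on $W$, the pair $(upy,W')$ represents $t$.

For (R1) and (R2), the words $p$ and $p'$ have the same value at each solution on $W'$. For (R3) with $f=1$ they are equal. The only other idempotent of $S$ is $\theta$, and (R3) with $f=\theta$ cannot occur here: we could extend the state named in the relation to a solution on the forest $W'$, and there $upy$ would have value $\theta\neq t$. Thus $(up'y,W')$ represents $t$. By Lemma \ref{l:shrink}, $p'y$ is good.

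If $j(t')=j(t)$, it follows that $(u\wrd{t'},W)$ represents $t$ for some $u\in U$ and some forest $W$. Then $u$ is supported on $W$. Choose a solution $\bom$ on $W$. By Lemma \ref{l:units}, $t=u(\bom)\,t'=t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $P$ be a group-bound monoid and $F\subseteq P$ a finite non-empty set. Choose $m$ such that $x^m$ lies in a subgroup for each $x\in F$. Let $S_0$ be the submonoid generated by $F$ and the inverses of the elements $x^m$ in their subgroups. Then $S_0$ is group-bound and satisfies the hypothesis of Theorem \ref{t:tech}. So for $\Gamma$ of large enough girth we may regard $P$ as a submonoid of $P[S_0,\Gamma]$. By Lemma \ref{l:props}, this monoid is group-bound, and the inclusion of $S_0$ into it is $130$-negligible. The latter property persists when the target is enlarged further.

Well-order the finite non-empty subsets of $P$ and perform this construction for each in turn, taking unions at limit stages. Call the resulting monoid $P^+$. Put $P_0=S^\#$ and $P_{n+1}=P_n^+$, and let $P_\infty=\bigcup_nP_n$. Each finite subset of $P_\infty$ lies in some $P_n$, so $P_\infty$ is $130$-saturated.

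The properties in Lemma \ref{l:props}(ii) and (iii) hold at each successor stage and pass to the unions. In particular $1$ is the only unit of $P_\infty$. Hence $P_\infty=T^\#$ for a semigroup $T\supseteq S$, and $T$ satisfies (i) and (ii) of Theorem \ref{t:main}. Theorem \ref{t:criterion} gives (iii), and by Proposition \ref{p:choi} the semigroup $T$ is acyclic.
\end{proof}

\section{Closing thoughts}
Some infinite process is unavoidable in Theorem \ref{t:main}, because a finitely generated monoid $T$ with $\A{T}$ weakly amenable is Clifford. To see this, recall from the proof of Corollary \ref{c:char} that $T$ is group-bound. If $t\neq t\eps(t)$ for some $t$, Lemma \ref{l:separate} gives a local quotient $Q$ whose ideal $N$ of non-units is larger than $\{\theta\}$. By finite generation some power of $N$ is $\{\theta\}$, so $N\neq N^2$. Let the units of $Q$ act on $\ell^1(N\setminus N^2)$ by multiplication, and let $N$ act as zero. Then the coordinate projection $\A{Q}\to\ell^1(N\setminus N^2)$ is a non-zero derivation.

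We have characterised the subsemigroups of acyclic semigroups, but have not found an intrinsic description of the acyclic semigroups themselves. Theorem \ref{t:main} shows that, among group-bound semigroups, no such description can proceed by forbidding subsemigroups. Two questions remain. Is every acyclic monoid $K$-saturated for some $K$? And is there an $n$ such that vanishing in degrees $1,\ldots,n$, for all symmetric coefficients, forces a commutative semigroup to be acyclic? Corollary \ref{c:strict} rules out $n=1$.

\end{document}
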